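\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\J}{J}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HK}{\mathbf{HK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Kiselman's semigroups as dynamics monoids]{Kiselman's semigroups as dynamics monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An update system on a directed graph has a finite set of states at each vertex, and a rule that recomputes the state of a vertex from those of its out-neighbours. Collina and D'Andrea constructed an update system on the complete acyclic graph with $n$ vertices whose updates generate Kiselman's semigroup $\K_n$, and gave a formula recovering the canonical form of a word from the state it produces.

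We give a short, self-contained proof of their theorem, formula included, by induction on the length of a word. Uniqueness of canonical forms comes out as a consequence. A second short argument realizes the Hecke-Kiselman monoid of every finite directed acyclic graph as the dynamics monoid of an update system, which proves a conjecture of the same authors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof that the defining relations of Kiselman's semigroup account for all the identities that a complete acyclic graph forces on the local updates of a Sequential Dynamical System.

Let $\Gamma=(V,E)$ be a finite directed acyclic graph. Its \emph{Hecke-Kiselman monoid} $\HK_\Gamma$, due to Ganyushkin and Mazorchuk \cite{GM}, has generators $a_i$, $i\in V$, and relations
\begin{itemize}
\item $a_i^2=a_i$ for all $i$;
\item $a_ia_j=a_ja_i$ when $i$ and $j$ are not adjacent;
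\item $a_ia_ja_i=a_ja_ia_j=a_ia_j$ when $i\to j$.
\end{itemize}
Write $\Gamma_n$ for the graph on $\{1,\dots,n\}$ in which $i\to j$ exactly when $i<j$. Then $\HK_{\Gamma_n}$ is \emph{Kiselman's semigroup} $\K_n$, which originates in convexity theory \cite{Kis}. Kudryavtseva and Mazorchuk \cite{KM} showed that each of its elements is represented by a unique \emph{canonical} word, and Aragona and D'Andrea \cite{AD} extended this, up to commutations, to all simple oriented graphs.

In a Sequential Dynamical System \cite{MR}, the vertices of a graph carry states, which are updated one at a time. Collina and D'Andrea \cite{CD} observed that on an acyclic graph the updates obey the above relations. Using a \emph{join} operation on words, they built a system $\cS_n^\star$ on $\Gamma_n$ that obeys no others. Their main result \cite[Theorem 6.3]{CD}, stated in full as Theorem \ref{main} below, is the following.

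\begin{thm}[Collina--D'Andrea]
The dynamics monoid of $\cS_n^\star$ is $\K_n$. More precisely, the canonical form of any word is the iterated join of the states that it produces from the empty initial state.
\end{thm}

The proof in \cite{CD} starts from the uniqueness theorem of \cite{KM}, and determines which sequences of cancellations can occur once some letters are erased from a canonical word. This leads to a four-case computation of joins, interlocked with the theorem in an induction on $n$. The mere existence of a system with dynamics monoid $\K_n$ can also be extracted from the faithful matrix representation of \cite{KM}, by reducing it modulo a large prime. That representation rests on the delicate ``second deletion property'' \cite[Proposition 29]{KM}, and so does the recent description of $\K_{n+1}$ in terms of $\K_n$ by D'Andrea and Stella \cite{DS}.

Our proof needs no confluence argument, deletion property or analysis of sequences of cancellations. We build a canonical word one letter at a time, and observe that the value written by an update is never a quasi-subword of the schedule that preceded it (Lemma \ref{fresh}). A single induction on length then gives the formula. All we use about $\K_n$ is that a word which is not canonical can be shortened by deleting a letter.

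If one is allowed to choose the update system, joins can be avoided as well, and the graph need not be complete. This proves \cite[Conjecture 1]{CD}, of which we know no earlier proof.

\begin{thm}
Every finite directed acyclic graph $\Gamma$ supports an update system whose dynamics monoid is $\HK_\Gamma$.
\end{thm}

Here the states are formal terms. This is the free, or Herbrand, interpretation familiar from the theory of programs. In particular, the idea of comparing straight-line programs through the terms they compute, after discarding useless and redundant assignments, appears in the work of Aho and Ullman \cite{AU}.

Sections \ref{SDS} and \ref{canon} contain the definitions and two known elementary facts, which we reprove. Sections \ref{join} and \ref{system} recall the join and the system $\cS_n^\star$, and reduce the first theorem to Proposition \ref{key}, which is proved in Section \ref{proofkey}. Section \ref{free} proves the second theorem, and can be read directly after Section \ref{canon}. No external result is used in the proofs.

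\section{Sequential dynamical systems}\label{SDS}

An \emph{update system} $\cS$ on $\Gamma$ assigns to each $i\in V$ a finite set $S_i$ of \emph{states} and a function
\[
f_i\colon \prod_{j\,:\,i\to j}S_j\longrightarrow S_i ,
\]
which is a constant when $i$ is a sink. The \emph{update} of $i$ is the self-map $\FF_i$ of $\prod_{j\in V}S_j$ that replaces $s_i$ by $f_i((s_j)_{i\to j})$ and keeps the other coordinates.

We consider words in the letters $a_i$, $i\in V$. We denote the empty word by $\star$, and write $u\equiv v$ when $u$ and $v$ represent the same element of $\HK_\Gamma$. A word, or \emph{schedule}, $w=a_{i_1}\cdots a_{i_m}$ acts by
\[
\FF_w=\FF_{i_1}\circ\dots\circ\FF_{i_m},
\]
so its rightmost letter acts first. The maps $\FF_w$ form the \emph{dynamics monoid} $D(\cS)$.

\begin{prop}[\cite{CD}]\label{relations}
If $u\equiv v$, then $\FF_u=\FF_v$. Hence $a_i\mapsto\FF_i$ defines an epimorphism $\HK_\Gamma\to D(\cS)$.
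\end{prop}
\begin{proof}
The map $\FF_i$ changes only coordinate $i$, which it does not read, so it is idempotent. If $i$ and $j$ are not adjacent, neither update reads what the other writes, so they commute.

Let $i\to j$, so that $j\nrightarrow i$. In $\FF_i\FF_j\FF_i$, the first value written at $i$ is overwritten without having been read. In $\FF_j\FF_i\FF_j$, both updates of $j$ read the same arguments, so the later one changes nothing. Thus both products equal $\FF_i\FF_j$.
\end{proof}

\section{Canonical words}\label{canon}

A \emph{subword} of $w$ is a block of consecutive letters of $w$. We call $u$ a \emph{quasi-subword} of $w$, and write $u\leq w$, if $u$ is obtained from $w$ by deleting any number of letters. This is a partial order.

\begin{defi}
A word is \emph{canonical} if, in each of its subwords of the form $a_iua_i$, the word $u$ contains a letter $a_j$ with $j\to i$ and a letter $a_k$ with $i\to k$.
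\end{defi}

On $\Gamma_n$, this says that any two equal letters are separated by a letter of lower index and by one of higher index. Subwords of canonical words are canonical.

\begin{lem}[\cite{KM,AD}]\label{reduce}
For every word $w$ there is a canonical word $w'\leq w$ with $w'\equiv w$.
\end{lem}
\begin{proof}
The relations give $a_ia_ja_i\equiv a_ia_j$ whenever $j\nrightarrow i$. It follows that $a_iua_i\equiv a_iu$ if $u$ has no letter $a_j$ with $j\to i$. Indeed, this is clear for $u=\star$, and for $u=a_ju'$ induction gives
\[
a_ia_ju'a_i\equiv a_ia_ja_iu'a_i\equiv a_ia_ja_iu'\equiv a_ia_ju'.
\]
Symmetrically, $a_iua_i\equiv ua_i$ if $u$ has no letter $a_k$ with $i\to k$. So, as long as a word is not canonical, we can delete one of its letters without changing its class.
\end{proof}

\section{The join operation}\label{join}

Until the end of Section \ref{proofkey} we take $\Gamma=\Gamma_n$. For $0\leq k\leq n$, let $\T_kw$ be the longest suffix of $w$ whose first letter is among $a_1,\dots,a_k$, or $\star$ if there is none. Thus $\T_0w=\star$, $\T_nw=w$, and $\T_{k-1}w$ is a suffix of $\T_kw$. In \cite{CD}, our $\T_k$ is written $\T_{\{1,\dots,k\}}$.

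\begin{defi}[\cite{CD}]
Given words $u$ and $v$, factor $u=u^+u^-$ with $u^-\leq v$ and $u^-$ as long as possible. The \emph{join} of $u$ and $v$ is $[u,v]=u^+v$.
\end{defi}

Clearly $u\leq[u,v]$ and $v\leq [u,v]$. Also $[u,\star]=u$, and $[u,v]=v$ if $u\leq v$.

\begin{lem}\label{basic}
Let $u,v,x$ be words.
\begin{itemize}
\item[$(i)$] If $u\leq x$ and $v$ is a suffix of $x$, then $[u,v]\leq x$.
\item[$(ii)$] If $a_iu\not\leq v$, then $[a_iu,v]=a_i[u,v]$.
\item[$(iii)$] If $u\leq x$, then $\T_ku\leq\T_kx$.
\end{itemize}
\end{lem}
\begin{proof}
$(i)$ Write $x=yv$ and $u=u_1u_2$ with $u_1\leq y$ and $u_2\leq v$. Then $u^+$ is a prefix of $u_1$, so $u^+v\leq yv$.

$(ii)$ Every suffix of $a_iu$ that is a quasi-subword of $v$ is a suffix of $u$.

$(iii)$ If $\T_ku\neq\star$, an embedding of $\T_ku$ in $x$ starts at a letter of index at most $k$, and so lies within $\T_kx$.
\end{proof}

We abbreviate iterated joins as
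\[
\J(s_1,\dots,s_m)=[s_m,[\dots,[s_2,[s_1,\star]]\dots]],
\]
with value $\star$ when $m=0$. Every $s_k$ is a quasi-subword of this word, and initial arguments equal to $\star$ may be dropped.

\section{An update system with universal dynamics}\label{system}

\begin{defi}[\cite{CD}]
The states of the update system $\cS_n^\star$ on $\Gamma_n$ are words. For $i=n,n-1,\dots,1$, put
\[
f_i(s_{i+1},\dots,s_n)=a_i\J(s_{i+1},\dots,s_n),\qquad
S_i=\{\star\}\cup f_i(S_{i+1}\times\dots\times S_n).
\]
\end{defi}

Let $p_k(w)$ be the $k$th coordinate of $\FF_w(\star,\dots,\star)$. Then $p_k(\star)=\star$ and
\begin{equation}\label{rec}
p_k(a_iv)=
\begin{cases}
a_i\J(p_{i+1}(v),\dots,p_n(v)) & \text{if } k=i,\\
p_k(v) & \text{if } k\neq i.
\end{cases}
\end{equation}
In particular, $p_k(w)$ is either empty or begins with $a_k$. The next section proves the following.

\begin{prop}\label{key}
If $w$ is canonical, then
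\[
[p_k(w),\T_{k-1}w]=\T_kw\qquad\text{for } 1\leq k\leq n.
\]
Consequently, $\J(p_1(w),\dots,p_n(w))=\T_nw=w$.
\end{prop}

\begin{ex}
For $n=3$, the canonical word $w=a_2a_1a_3a_2$ gives $p_1=a_1a_3a_2$, $p_2=a_2a_3$ and $p_3=a_3$. Here $p_1=\T_1w$, $[p_2,p_1]=w$ and $[p_3,w]=w$.
\end{ex}

The theorem of Collina and D'Andrea is a direct consequence.

\begin{teo}\label{main}
Every word $w$ is equivalent in $\K_n$ to a unique canonical word $\Can w$. Moreover:
\begin{itemize}
\item[$(i)$] $\Can w=[p_n(w),[\dots,[p_2(w),p_1(w)]\dots]]$;
\item[$(ii)$] $\FF_u=\FF_v$ if and only if $\Can u=\Can v$;
\item[$(iii)$] the epimorphism $\K_n\to D(\cS_n^\star)$ is an isomorphism.
\end{itemize}
\end{teo}
\begin{proof}
A canonical word $w'\equiv w$ exists by Lemma \ref{reduce}. Any such word satisfies $\FF_{w'}=\FF_w$ by Proposition \ref{relations}, and therefore $w'=\J(p_1(w),\dots,p_n(w))$ by Proposition \ref{key}. This gives uniqueness and $(i)$. Now
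\[
\FF_u=\FF_v\ \Longrightarrow\ \Can u=\Can v\ \Longrightarrow\ u\equiv v\ \Longrightarrow\ \FF_u=\FF_v,
\]
where the first implication follows from $(i)$. This gives $(ii)$ and $(iii)$.
\end{proof}

The proof of Proposition \ref{key} relies on one observation.

\begin{lem}\label{fresh}
If $a_iv$ is canonical, then $p_i(a_iv)\not\leq v$.
\end{lem}
\begin{proof}
Let $a_iv$ be a shortest counterexample, and write $p_i(a_iv)=a_ir$ as in \eqref{rec}. Since $a_ir\leq v$, we have $v=xa_iy$ with $r\leq y$. As $a_ixa_i$ is canonical, $x$ contains some $a_k$ with $k>i$. Let $a_kv'$ be the suffix of $v$ that starts at its leftmost $a_k$. Then
\[
p_k(a_kv')=p_k(v)\leq r\leq y\leq v',
\]
so $a_kv'$ is a shorter counterexample.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on the length of $w$; the empty word is clear. Let $w=a_iv$ and put $q_k=p_k(v)$. As $v$ is canonical, for every $k$ we have
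\begin{equation}\label{IH}
[q_k,\T_{k-1}v]=\T_kv,\qquad\text{and in particular}\quad q_k\leq\T_kv.
\end{equation}
For $k<i$, the identity to be proved is \eqref{IH} itself. For $k>i$, it reads $[q_k,w]=w$, which holds because $q_k\leq w$.

There remains $k=i$. Put
\[
r=\J(q_{i+1},\dots,q_n),\qquad z=\T_{i-1}w=\T_{i-1}v,\qquad x=[r,z].
\]
Since $w$ is canonical, any $a_i$ in $v$ has a letter of lower index to its left, so $z=\T_iv$ as well. Lemma \ref{fresh} gives $a_ir\not\leq z$, and hence, by Lemma \ref{basic}$(ii)$,
\[
[p_i(w),\T_{i-1}w]=[a_ir,z]=a_ix.
\]
As $\T_iw=a_iv$, we have to show that $x=v$.

First, $x\leq v$. Erase all letters $a_1,\dots,a_i$ from $v$, and apply Lemma \ref{reduce} to the result, obtaining a canonical word $v'\leq v$. The vertices above $i$ never read the vertices $1,\dots,i$, so by Proposition \ref{relations} the word $v'$ produces the state $(\star,\dots,\star,q_{i+1},\dots,q_n)$. The inductive hypothesis for $v'$ now says that $v'=r$. Thus $r\leq v$, and $x\leq v$ by Lemma \ref{basic}$(i)$.

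Next, $q_k\leq x$ for all $k$. Indeed, $q_k\leq r$ if $k>i$, and $q_k\leq\T_kv\leq \T_iv=z$ if $k\leq i$. Since $q_k=\T_kq_k$, Lemma \ref{basic}$(iii)$ yields
\[
q_k\leq\T_kx\leq\T_kv.
\]
Therefore, if $\T_{k-1}x=\T_{k-1}v$, then \eqref{IH} and Lemma \ref{basic}$(i)$ give
\[
\T_kv=[q_k,\T_{k-1}x]\leq\T_kx\leq\T_kv,
\]
so that $\T_kx=\T_kv$. Starting from $\T_0x=\T_0v=\star$, we reach $x=\T_nx=\T_nv=v$.
\end{proof}

\section{Universal dynamics on every acyclic graph}\label{free}

Let $\Gamma$ again be any finite directed acyclic graph. We let each vertex simply record what it reads.

\begin{defi}
The \emph{free update system} $\cU_\Gamma$ is defined recursively, starting from the sinks, by
\[
S_i=\{\star\}\sqcup\Big(\{i\}\times\prod_{j\,:\,i\to j}S_j\Big),\qquad f_i(\mathbf s)=(i,\mathbf s).
\]
\end{defi}

All the $S_i$ are finite. We call $(i,\mathbf s)$ a \emph{term} with \emph{label} $i$ and \emph{arguments} $s_j$. Its \emph{subterms} are the term itself and the subterms of its arguments, while $\star$ has no subterms. The \emph{size} of a state is defined by $|\star|=0$ and $|(i,\mathbf s)|=1+\sum_j|s_j|$.

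\begin{teo}\label{general}
If $\FF_u$ and $\FF_v$ agree on the state $(\star,\dots,\star)$ of $\cU_\Gamma$, then $u\equiv v$. Hence $\HK_\Gamma\to D(\cU_\Gamma)$ is an isomorphism.
\end{teo}
\begin{proof}
Run a canonical word from $(\star,\dots,\star)$, one update at a time. Each half of the definition of a canonical word gives one property of this run.

(a) \emph{Every update strictly increases the size of the state at the updated vertex.} We argue by induction on time. The claim is clear for the first update of a vertex $i$. Between two consecutive updates of $i$ no size decreases, and some $k$ with $i\to k$ is updated, so its size increases. The later term written at $i$ is therefore larger.

(b) \emph{The terms written during the run are exactly the subterms of the entries of the final state.} Each argument of a written term is $\star$ or was written earlier, so all these subterms were written. Conversely, let $t$ be written at $i$. Either $t$ survives to the end, or $i$ is updated again. In the latter case some $j$ with $j\to i$ is updated while $i$ still holds $t$, so $t$ is an argument of a term written later. Repeating this, we arrive at an entry of the final state.

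By (a) and (b), the final state determines the chronological list of the terms written at each vertex $i$: take the subterms with label $i$ and sort them by size. The length of this list is the number of updates of $i$. If $i\to j$, look at the argument $s_j$ of the $m$th term written at $i$. Its position in the list of $j$, taken to be $0$ if $s_j=\star$, is the number of updates of $j$ preceding the $m$th update of $i$. So the final state also determines how the occurrences of $a_i$ and $a_j$ interleave.

By Lemma \ref{reduce} and Proposition \ref{relations}, we may assume that $u$ and $v$ are canonical. They then contain each letter equally often, and interleave the letters of any two adjacent vertices in the same way. Any two words with this property are equivalent, by the standard projection argument for partial commutations (cf.\ \cite{CP}). Namely, if $u=a_iu'$, then no letter to the left of the leftmost $a_i$ in $v$ belongs to a vertex adjacent to $i$. Commuting this $a_i$ to the front gives $v\equiv a_iv'$. The words $u'$ and $v'$ have the same property, so $u'\equiv v'$ by induction on length.
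\end{proof}

\section{Conclusions and further developments}

The \emph{universal dynamics monoid} $D(\Gamma)$ of \cite{CD} is obtained by identifying two words when they act equally in every update system on $\Gamma$. Theorem \ref{general} shows that $D(\Gamma)\simeq\HK_\Gamma$ for all finite directed acyclic graphs, as conjectured there.

The same isomorphism holds for every finite directed graph with no loops and no pairs of opposite arrows, with $\HK_\Gamma$ defined by the same presentation. Indeed, Sections \ref{SDS} and \ref{canon} use nothing more about $\Gamma$, and the proof of Theorem \ref{general} is unchanged if $S_i$ consists of $\star$ and all finite terms with label $i$. These sets may now be infinite. However, given $u\not\equiv v$, choose $N$ bounding the sizes of the entries of their two final states, and merge all the terms of size greater than $N$ in each $S_i$ into one state. This is compatible with the functions $f_i$, since a term is larger than its arguments. The result is an update system with finite state sets in which $\FF_u\neq\FF_v$.

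The state sets of $\cU_\Gamma$ are large. It would be interesting to know how small they can be made, for a given acyclic graph $\Gamma$, while keeping the dynamics monoid equal to $\HK_\Gamma$.

\end{document}
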